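# Collapse to Black Holes in Brans-Dicke Theory: Inner Boundary Conditions with Uniform Bounds for All Time

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We give inner boundary conditions for the constrained evolution of a spherical black hole in Brans-Dicke theory, in maximal isotropic coordinates, and prove that the evolution continues forever. The hole may be surrounded by any amount of scalar radiation and collisionless matter. No signal ever enters through the boundary. If the boundary lapse exceeds a constant fixed by the ratio of the total mass to the initial boundary radius, then the lapse and the conformal factor stay between positive constants for all time. When no particles remain outside, we find the exact threshold for the boundary lapse, above which the coordinates approach a stationary slicing of the Schwarzschild solution. By contrast, an apparent horizon held at a fixed isotropic radius is incompatible with a final mass larger than twice that radius.

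## I. INTRODUCTION

A spherical black hole in Brans-Dicke theory[1] can emit and absorb gravitational waves. It is therefore a simple setting for a basic question of numerical relativity: can a radiating black hole be evolved indefinitely in coordinates that remain well behaved?

Maximal slices that cover the whole interior fail this test, because the lapse collapses and the slices stretch without bound. The usual remedy is to excise the interior, as Seidel and Suen[2] did. Scheel, Shapiro, and Teukolsky[3] (SST) developed a constrained version of this method for Brans-Dicke theory. They held the apparent horizon at a fixed isotropic radius and imposed boundary conditions there on the elliptic equations. From their simulations they concluded that the evolution could be continued arbitrarily long.

Many related prescriptions have followed. They include shifts that freeze the areal radius[4], prescribed horizon values of the lapse[5], and the feedback systems used for binaries[6]. Closest to ours are the spherical constrained schemes of Rinne and Moncrief[7], who freeze the lapse on the excision surface and evolve the other boundary values, and of Cordero-Carrión *et al.*[8]. The latter authors monitor the causal character of the boundary during each run. They argue for convergence to a stationary state in vacuum, assuming a profile for the conformal factor.

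The rigorous results address other questions. Local well-posedness is known in maximal gauge with a timelike boundary[9], and error estimates are known for spherical schemes whose coordinates do not cross the horizon[10]. In null coordinates there are large-data theorems for a scalar field[11] and for collisionless matter[12], but these do not control the lapse and shift of an excised evolution. To our knowledge, no constrained excision scheme has been proved free of coordinate pathologies for all time and for large data, even in general relativity.

Here we supply such a scheme and its proof. We work in the Einstein frame, let the boundary fall to half its initial areal radius, and hold it there. The lapse on the boundary is constant. Since the apparent horizon is never tracked, it may jump or grow by any factor. Particles may remain in orbit forever.

The main new estimate is a bound, uniform in time, on the redshift factor along ingoing light rays. Its proof draws on the red-shift multipliers of Dafermos and Rodnianski[13] and on the use of nonnegative radial pressure in Andréasson's Buchdahl inequality[14]. We also adapt arguments of Burnett[15] and of Malec and Ó Murchadha[16].

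All results concern the continuum equations, and we report no simulations. Section II collects the equations, and Section III gives the method and the theorems. The proofs occupy Sections IV and V and the Appendix.

## II. BASIC EQUATIONS

### A. Brans-Dicke Theory in the Einstein Frame

Let $\hat g_{ab}$ be the physical metric and $\phi$ the scalar field, with $c=\phi_\infty=1$ and $\omega>-3/2$. Following Dicke[17], define

$$g_{ab}=\phi\,\hat g_{ab},\qquad \chi=\left(\frac{2\omega+3}{16\pi}\right)^{1/2}\ln\phi,\qquad \mu(\chi)=\phi^{-1/2}. \tag{2.1}$$

Then $g_{ab}$ obeys Einstein's equations, with

$$T_{ab}=\nabla_a\chi\nabla_b\chi-\tfrac12 g_{ab}(\nabla\chi)^2+\int f\,p_ap_b\,\frac{d^3p}{p^0},\qquad \Box\chi=\mu\mu_{,\chi}\int f\,\frac{d^3p}{p^0}. \tag{2.2}$$

The momenta satisfy $p^ap_a=-\mu^2$. The distribution function $f\ge0$ is constant along geodesics of $\hat g=\mu^2g$.

We use only that $\mu$ is a smooth positive function on the real line. The results therefore hold for every scalar-tensor theory of the form (2.2), including general relativity ($\mu=1$). Geometric terms refer to $g$, which has the same light cones as $\hat g$.

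Let $R$ be the areal radius, and define the mass $m$ by $F\equiv(\nabla R)^2=1-2m/R$. On the two-dimensional space of symmetry spheres, Einstein's equations give

$$\nabla_a\nabla_bR=\frac{m}{R^2}g_{ab}-4\pi R\,(T_{ab}-g_{ab}\,{\rm tr}\,T), \tag{2.3}$$

where the trace is two-dimensional.

### B. Maximal Isotropic Coordinates

On maximal slices we write

$$ds^2=-\alpha^2dt^2+A^2\left[(dr+\beta\,dt)^2+r^2d\Omega^2\right],\qquad R=Ar, \tag{2.4}$$

with $A\to1$, $\alpha\to1$, and $\beta/r\to0$ at infinity. Let $n$ be the future unit normal and $s$ the outward unit radial vector. A prime denotes a derivative with respect to proper distance $x$ along $s$. Define

$$U=n(R),\qquad \Gamma=R',\qquad a=\Gamma-U,\qquad b=\Gamma+U, \tag{2.5}$$

so that $F=ab$. The extrinsic curvature variable of SST is $K_{\rm T}=-2U/R$. A sphere is trapped if $a>0$ and $b<0$.

With $\rho=T(n,n)$, $J=-T(n,s)$, and $P=T(s,s)$, the constraints and gauge conditions are

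$$a'=\frac{1+ab-2a^2}{2R}-4\pi R(\rho+J),\qquad b'=\frac{1+ab-2b^2}{2R}-4\pi R(\rho-J), \tag{2.6}$$

$$(R^2\alpha')'=\left[6U^2+R^2\,{\rm Ric}(n,n)\right]\alpha, \tag{2.7}$$

$$(\beta/r)'=3\alpha U/R^2,\qquad (\ln r)'=1/R. \tag{2.8}$$

They imply

$$m'=2\pi R^2\left[(\rho+J)b+(\rho-J)a\right]. \tag{2.9}$$

If $\Gamma>0$ from radius $R$ outward, they also give

$$\ln A(R)=\int_R^\infty\left(\frac1\Gamma-1\right)\frac{dR}{R}. \tag{2.10}$$

The source (2.2) satisfies $|J|\le\rho$ and $0\le{\rm Ric}(n,n)\le16\pi\rho$. Hence $0\le D^2\alpha\le{}^{(3)}\mathcal R\,\alpha$, where $D^2$ and ${}^{(3)}\mathcal R$ are the Laplacian and scalar curvature of the slice. It follows that $(D^2-{}^{(3)}\mathcal R/8)\,\alpha^{1/8}\le0$ for a positive lapse. By conformal covariance, $A^{1/2}\alpha^{1/8}$ is superharmonic for the flat metric. On a slice $r\ge r_B$ we therefore have

$$A^{1/2}\alpha^{1/8}\ge1-\frac{r_B}{r}+A_B^{1/2}\alpha_B^{1/8}\,\frac{r_B}{r},\qquad \alpha\le\max(1,\alpha_B). \tag{2.11}$$

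The subscript $B$ always denotes a value on the inner boundary.

### C. Ingoing Null Coordinates

The proofs also use coordinates in which

$$ds^2=-\kappa^2F\,dv^2+2\kappa\,dv\,dR+R^2d\Omega^2. \tag{2.12}$$

We call $\kappa$ the redshift factor. The null vectors $k=-\partial_R$ and $l=\kappa^{-1}\partial_v+\frac12F\partial_R$ satisfy $k\cdot l=-1$. Define

$$(y,\ z,\ \tau,\ q)=4\pi R\,\big(T(k,k),\ T(l,l),\ T(k,l),\ T_{\hat\theta\hat\theta}\big). \tag{2.13}$$

The scalar field contributes $(k\chi)^2$, $(l\chi)^2$, $0$, and $(k\chi)(l\chi)$ to these four components of $T$. For the particles, $0\le T_{\hat\theta\hat\theta}\le T(k,l)$. The Cauchy-Schwarz inequality then gives

$$y,z\ge0,\qquad 0\le\tau\le\sqrt{yz},\qquad |q|\le\sqrt{yz}. \tag{2.14}$$

In particular, $P\ge0$ in every radial frame.

The components of Eq. (2.3) are

$$\kappa_{,R}=\kappa y,\qquad F_{,R}=\frac{1-F}{R}-Fy-2\tau,\qquad F_{,v}=\kappa\left(\tfrac12F^2y-2z\right). \tag{2.15}$$

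Since $l\cdot\nabla_kk=y$ and $l\cdot\nabla_lk=m/R^2-\tau$, the identity $\nabla_a(T^{ab}k_b)=T^{ab}\nabla_ak_b$ becomes

$$y_{,v}+\left[\kappa\left(\tfrac12Fy-\tau\right)\right]_{,R}=\frac\kappa R\left(2q+\tau-\tfrac12y\right). \tag{2.16}$$

The corresponding flux through a curve is the integral of

$$\sigma=y\,dR-\kappa\left(\tfrac12Fy-\tau\right)dv. \tag{2.17}$$

Along an outgoing light ray, $\sigma=\kappa\tau\,dv$. Along a line of constant $R$ with $F>0$, the inequality $\tau\le z/F+Fy/4$ gives

$$\sigma\le-\tfrac12\,d\ln F. \tag{2.18}$$

## III. THE EXCISION METHOD

### A. A Limit on Horizon Locking

The spherical maximal slices of a Schwarzschild hole of mass $M_f$ form the family[18]

$$U=-\frac{C}{R^2},\qquad \Gamma^2=1-\frac{2M_f}{R}+\frac{C^2}{R^4}. \tag{3.1}$$

By Eq. (2.10), the value of $A$ at $R=2M_f$ is largest for $C=0$, where it equals 4. Thus the isotropic radius of the horizon obeys

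$$r_{\rm AH}\ge M_f/2. \tag{3.2}$$

An evolution that holds $r_{\rm AH}$ fixed cannot settle down to any of these slices if $M_f>2r_{\rm AH}$. For the value $r_{\rm AH}=0.78M$ in Section V.A of SST, this rules out a growth in mass of more than 56%.

### B. Initial Data

We take smooth spherical data that satisfy the constraints on a maximal slice $\Sigma_0$ with an inner boundary. We assume the following.

1. The boundary sphere is trapped, and $a>0$ and $\Gamma>0$ throughout $\Sigma_0$.
2. The function $f$ has compact support.
3. Outside a compact set, the data are those of a maximal slice of a static, asymptotically flat solution with $f=0$ and $\chi\to0$.

The first condition holds if a slice is cut at a trapped sphere just inside the outermost zero of $F$. The third allows the static Brans exterior used by SST, and the compact set may be as large as desired. No smallness is assumed.

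We choose the unit of length so that the initial boundary has $R=2$. The limit of $m$ at infinity, which is the tensor mass, is denoted by $M$.

### C. Boundary Conditions

Let the boundary move with velocity vector $\alpha(n+ws)$. We impose

$$\alpha=\alpha_B=\text{constant}>0,\qquad w=\begin{cases}1&\text{while }R_B>1,\\ -U/\Gamma&\text{once }R_B=1.\end{cases} \tag{3.3}$$

Thus the boundary follows an outgoing light ray down to $R=1$ and then stays at that radius. With $\varpi=\alpha'-2w\alpha U/R$, Eq. (2.3) gives the evolution of the boundary values:

$$\begin{aligned}
\dot R&=\alpha(U+w\Gamma),\\
\dot U&=\Gamma\varpi+\alpha\left[4\pi R(wJ-P)-m/R^2\right],\\
\dot\Gamma&=U\varpi+\alpha\left[4\pi R(J-w\rho)+wm/R^2\right].
\end{aligned} \tag{3.4}$$

In the coordinate $\ln(r/r_B)$ the domain is fixed. One advances $\chi$, $f$, and the boundary values, and integrates Eqs. (2.6) outward together with $R'=\Gamma$. The condition $A\to1$ then determines $r_B(t)$, and the linear equations (2.7) and (2.8) give the lapse and shift.

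### D. Main Results

**Theorem 1.** *For all data as above and every $\alpha_B>0$, the scheme has a unique solution for $0\le t<\infty$. The spacetime is smooth, and the coordinates are smooth except at the instant when $w$ switches. The lapse is positive. The boundary is always trapped and has $1\le w\le3$, so $\chi$ and $f$ need no boundary conditions and nothing visible from infinity is discarded.*

*There is a constant $\alpha_*$, depending only on $M$, with the following property. If $\alpha_B\ge\alpha_*$, then*

$$\alpha,\quad \alpha^{-1},\quad A,\quad A^{-1},\quad r_B,\quad r_B^{-1},\quad \beta,\quad K_{\rm T},\quad \alpha_{,r},\quad A_{,r},\quad \beta_{,r},\quad \chi \tag{3.5}$$

*are bounded uniformly in $r$ and $t$.*

The physical lapse $\mu\alpha$ and conformal factor $\mu A$ then also lie between positive constants.

**Theorem 2.** *Suppose in addition that no particles remain in the domain after some time. Then $\chi\to0$ and $m\to M_f$ on bounded ranges of $R$, for a constant $M_f\in[1,M]$. Put*

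$$\alpha_c(M_f)=\left(1-2M_f+\tfrac{27}{16}M_f^4\right)^{1/2}. \tag{3.6}$$

*If $\alpha_B\le\alpha_c$, then $A$ is unbounded. If $\alpha_B>\alpha_c$, then the quantities (3.5) are uniformly bounded. In that case $A$, $\alpha$, $\beta$, and $U$ converge, uniformly on bounded ranges of $R$, to the stationary slicing (3.1) with*

$$C=(\alpha_B^2-1+2M_f)^{1/2},\qquad \alpha=\Gamma,\qquad A\beta=-U. \tag{3.7}$$

Since $\alpha_c$ is increasing for $M_f\ge1$, the choice $\alpha_B>\alpha_c(M)$ suffices and can be made in advance.

## IV. THE SPACETIME OUTSIDE THE BOUNDARY

We first control the spacetime without reference to the slicing. Choose null coordinates with $-u=v=\int_0^xdx/a$ on $\Sigma_0$, so that $\kappa=1$ there. Let $R_\Sigma(v)$ be the radius along $\Sigma_0$. Let $R_B(v)$ be the radius along the curve $\mathcal B$ that follows $u=0$ down to $R=1$ and then stays at $R=1$. The region to be evolved is

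$$\mathcal D=\{v\ge0,\ R_B(v)\le R\le R_\Sigma(v)\}.$$

The estimates of subsections A and B hold on any portion $v<V$ of $\mathcal D$ on which a smooth solution exists.

### A. Trapped Spheres and Mass

Raychaudhuri's equation gives $R_{,u}<0$ everywhere and $F<0$ along $u=0$. Thus $(v,R)$ are good coordinates, and $0<\kappa\le1$.

By Eq. (2.15), $F_{,v}\le\frac12\kappa yF^2$. On a line of constant $R$, each of the conditions $F<0$ and $F\le0$ therefore persists as $v$ increases. The lines with $R\le2$ begin on $u=0$, so all spheres with $R\le2$ are trapped. Hence $\mathcal B$ is first null and then spacelike, and $\mathcal D$ contains the past of each of its points down to $\Sigma_0$.

From a point with $R\le2$, follow the timelike gradient line of $R$ into the past, as in Ref. [15]. Along it $R$ increases and $dm/dR=-4\pi R^2P\le0$, where $P$ is measured in the frame of the line. The line reaches $R=2$, where $m>1$. Therefore

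$$m\ge1\quad\text{for }R\le2,\qquad\text{and so}\qquad F\le-1\quad\text{at }R=1. \tag{4.1}$$

Eqs. (2.15) also give

$$(\kappa RF)_{,R}=\kappa(1-2R\tau)\le\kappa. \tag{4.2}$$

Since $\kappa$ increases outward, integration from $\mathcal B$ shows that $F\le1$.

Where $F>0$, the mass increases outward along $\Sigma_0$ by Eq. (2.9). It also increases outward along ingoing rays, because $m_{,R}=R(\frac12Fy+\tau)$. Working inward from infinity, we find for $R>2M$ that

$$0\le m\le M,\qquad y\le\frac{2m_{,R}}{R-2M},\qquad \kappa\ge\exp\left(-\frac{2M}{R-2M}\right). \tag{4.3}$$

In particular $M\ge1$. We set $R_1=4M$. For $R\ge R_1$ we then have $F\ge1/2$ and $\kappa\ge1/e$.

### B. An Energy Inequality

The mass does not control $\int y\,dR$ where $F$ is small or negative, so a different energy is needed. Fix $N\ge0$ and put $\nu=1+N/2$. Write $F_\pm=\max(\pm F,0)$, and let $\theta$ equal 1 where $F>0$ and 0 elsewhere. For an outer radius $R_o$, define

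$$W=\exp\left(N\int_R^{R_o}\theta\,\frac{dR}R\right),\qquad \frac{dG}{dF}=\left(\frac{F_+}\nu+F_-+\frac1{2\nu^2}\right)^{-1},\qquad G(1)=0, \tag{4.4}$$

$$E(v)=\int_{R_B}^{R_o}W\left[R^2y+R\,G(F)\right]dR. \tag{4.5}$$

We take either $R_o=R_\Sigma(v)$ or a constant $R_o\ge R_1$.

We first show that $E$ controls $\int y\,dR$. We have $0\le-G\le\ln(1+F_-)+O(1)$. Consider a maximal interval of $R$ on which $F<0$, with outer end $R^*$. At $R^*$, either $F=0$ or $F$ is given by the initial data. Integrating Eq. (4.2) gives

$$\ln(1+F_-)\le\int_R^{R^*}y\,dR+O(1).$$

The weight $W$ is constant on the interval. Multiply by $WR$, integrate, exchange the order of integration, and sum over the intervals. The result is

$$\int WR\,|G|\,dR\le\frac12\int WR^2y\,dR+O(1). \tag{4.6}$$

For constant $R_o$, the $O(1)$ term depends only on $N$ and $R_o$.

Next we differentiate $E$, holding $W$ fixed as a function of $R$. The inner boundary contributes

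$$WR^2\kappa\left(\tfrac12Fy-\tau\right)\quad\text{on }R=1,\qquad -W\kappa\left(R^2\tau+\tfrac12RFG\right)\quad\text{on }u=0.$$

Both are nonpositive. By Eqs. (2.15) and (2.16), the interior contributes $\int\kappa RWS\,dR$, where

$$S=(2-N\theta)\left(\tfrac12Fy-\tau\right)+2q+\tau-\tfrac12y+G_{,F}\left(\tfrac12F^2y-2z\right). \tag{4.7}$$

By Eq. (2.14), the terms in $\tau$ and $q$ sum to at most $(2+N\theta)\sqrt{yz}$. Maximizing over $z$, we obtain

$$S\le y\left[F-\frac12-\frac{NF_+}2+\frac{G_{,F}F^2}2+\frac{(2+N\theta)^2}{8G_{,F}}\right]\le y\left(2F_+-\frac14\right). \tag{4.8}$$

For the last step, note that the final two terms in the bracket sum to at most $\nu F+1/4$ when $F>0$, and to at most $|F|+1/4$ when $F\le0$.

As a first application, take $N=0$ and $R_o=R_\Sigma$, so that $W=1$. The outer boundary terms are given by the data, and $\int\kappa y\,dR=\int d\kappa\le1$. Hence $E$ is bounded on bounded ranges of $v$. By Eqs. (4.6) and (4.2), so are $\int y\,dR$, $1/\kappa$, and $F$. The Appendix deduces from this that a smooth solution exists on all of $\mathcal D$.

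### C. Uniform Redshift Bound

**Proposition.** *There are a constant $\kappa_*>0$, depending only on $M$, and a finite $v_*$ such that $\kappa\ge\kappa_*$ in $\mathcal D$ for $v\ge v_*$.*

*Proof.* Take $R_o=R_1$ and $N=24R_1$, and consider $v$ so large that $R_\Sigma(v)\ge R_1$. Set

$$\mathcal E=E+\tfrac12R_1^2\ln F(v,R_1)+\text{constant}.$$

By Eq. (2.18), the derivative of the logarithm absorbs the outer boundary term. By Eq. (4.6), we can choose the constant so that

$$\mathcal E\ge1+\frac12\int WR^2y\,dR,\qquad \int W\left(R^2y+R|G|\right)dR\le3\mathcal E. \tag{4.9}$$

Since $1\le W\le R_1^N$, the ratio of $\mathcal E$ to $1-\ln\kappa_B$ lies between positive constants that depend only on $M$.

We must control the term $2F_+$ in Eq. (4.8). Eqs. (2.15) give, almost everywhere,

$$\left(\kappa We^{NF_+}\right)_{,R}\le\kappa Wy\,e^{NF_+}(1-NF_+)\le\kappa Wy\left(1-\tfrac12N^2F_+^2\right).$$

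Integrating, and writing $I=\int\kappa Wy\,dR$, we find

$$N^2\int\kappa WyF_+^2\,dR\le2(I+\kappa_BW_B).$$

The Cauchy-Schwarz inequality and the bound $I\ge1/e-\kappa_B$ now yield

$$\int\kappa RWS\,dR\le\frac{3R_1}N(I+\kappa_BW_B)-\frac I4\le\frac18\left[(R_1^N+1)\kappa_B-\frac1e\right]\equiv d(v). \tag{4.10}$$

It remains to include the change of $W$. The set where $F>0$ can only shrink. Thus $\lambda(v)=\ln W_B$ is nonincreasing, with values in $[0,N\ln R_1]$, and for $v<\tilde v$,

$$0\le W(v,R)-W(\tilde v,R)\le\left[\lambda(v)-\lambda(\tilde v)\right]W(v,R).$$

Advance from $v$ to $\tilde v$ with the weight frozen, and then update the weight. By Eqs. (4.9) and (4.10),

$$\mathcal E(\tilde v)-\mathcal E(v)\le(\tilde v-v)\left[d(v)+o(1)\right]+\left[\lambda(v)-\lambda(\tilde v)\right]\left[3\mathcal E(v)+o(1)\right]$$

as $\tilde v-v\to0$, uniformly on compact ranges of $v$. Put $H=e^{3\lambda}\mathcal E$. Summing over a partition and refining it, we obtain

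$$H(v_2)-H(v_1)\le\int_{v_1}^{v_2}e^{3\lambda}\,d(v)\,dv. \tag{4.11}$$

There is a constant $H_*(M)$ such that $H\ge H_*$ forces $\kappa_B$ to be so small that $d\le-1/(16e)$. By Eq. (4.11), $H$ has no upward jumps and decreases at a fixed rate while it exceeds $H_*$. Hence $H\le H_*$ after a finite advanced time. This bounds $\kappa\ge\kappa_B$ from below. ∎

It follows that $1/\kappa$ and $F$ are bounded throughout $\mathcal D$. So is $\chi$, because $4\pi R\chi_{,R}^2\le y$. For $R\le R_1$ we use the bound on $\int y\,dR$. For $R\ge R_1$, Eq. (4.3) gives

$$|\chi(v,R)-\chi(v,R_\Sigma)|\le(M/\pi R)^{1/2}. \tag{4.12}$$

The ray $u=0$ reaches $R=1$ at finite $v$, by Eq. (4.1) and $dR/dv=\kappa F/2$.

We need one more consequence. Let $\gamma$ be a curve in $\mathcal D\cap\{R\le R_1\}$ that is a graph over a $v$-interval of length at most 1. Then

$$\int_\gamma\sigma\le\text{constant}, \tag{4.13}$$

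and the constant depends only on $M$ if the interval lies beyond $v_*$.

To see this for $v\ge v_*$, integrate Eq. (2.16) between $\gamma$ and $R=R_1$. The Proposition bounds the term on the first ingoing ray, the term on the last ray has a favorable sign, and Eq. (2.18) bounds the term on $R=R_1$. The source is at most a multiple of $\kappa(y+z)$. The integral of $\kappa y$ is bounded because $\kappa y=\kappa_{,R}$, and that of $\kappa z$ is then bounded by the last of Eqs. (2.15). In the remaining compact region, $\sigma-d\ln\kappa$ is a bounded multiple of $dv$, which gives the claim there.

## V. LONG-TIME BEHAVIOR OF THE COORDINATES

### A. Estimates on a Single Slice

A spherical maximal slice is a spacelike geodesic of the two-dimensional metric $R^4g$. It is determined by the advanced time $v_B$ at which it leaves $\mathcal B$ and by the value $a_B>0$, which fixes its direction. Call it complete if it runs out to $R=\infty$. We consider complete slices on or to the future of $\Sigma_0$. On them $a>0$, because $R_{,u}<0$.

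We bound $a$ and $b$ in the manner of Ref. [16]. If $b\le-1/\sqrt2$ anywhere, Eq. (2.6) gives $b'<0$ from there on. This is impossible, since $b>0$ at large $R$. At $R=1$, Eq. (4.1) therefore implies

$$a\ge\sqrt2,\qquad \Gamma\ge a/4,\qquad 1<-U/\Gamma\le3. \tag{5.1}$$

Thus the slice cannot cross $R=1$ inward and stays in $\mathcal D$. Also $1\le w\le3$.

Since $ab\le1$, we have $b'\le(1-b^2)/R$. Wherever $a\ge1$, we also have

$$\left[R^2(a-1)\right]'\le R\left[\tfrac12(1+3ab)-a-b\right]\le R\,(2-a-1/a)\le0.$$

With $Q\equiv R^2a$, it follows that

$$-1/\sqrt2<b\le1,\qquad 0<a\le1+Q_B/R^2. \tag{5.2}$$

For $R\ge R_1$ we obtain $a\ge1/2$ and $\Gamma\ge1/\sqrt2$, and Eq. (2.10) gives $A\le4$.

Because $s=l/a-ak/2$, the slice equations in null coordinates are

$$dx=\kappa a\,dv,\qquad \frac{dR}{dv}=\frac\kappa2(a^2+F),\qquad d\ln Q=\frac{\kappa(1+3F)}{2R}\,dv-\sigma. \tag{5.3}$$

Here $\sigma=4\pi R(\rho+J)\,dx/a\ge0$.

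For $R\ge R_1$, define the lag $L(R)=v(R)-v_B$ along the slice. There is a constant $K$ such that

$$L(R_1)\ge1\ \Longrightarrow\ Q_B\le K, \tag{5.4}$$

$$Q\ge Q_B/K\quad\text{for }R\ge R_1. \tag{5.5}$$

For slices with $v_B\ge v_*$, we can take $K=K_*$, depending only on $M$.

To prove this, consider the initial piece of the slice on which $v\le v_B+1$ and $R\le R_1$. By Eqs. (4.13) and (5.3), $Q/Q_B$ has a positive lower bound there. If $Q_B$ is large, then $dR/dv$ is large, and the slice reaches $R_1$ before $v_B+1$. This gives Eq. (5.4).

At $R=R_1$, Eq. (5.5) follows from the same lower bound if $L(R_1)<1$. Otherwise it follows from Eq. (5.4) and $a\ge1/2$. Beyond $R_1$, Eq. (2.9) gives $\sigma\le dm/M$, so $Q$ can fall by at most a further factor $e$.

### B. Existence for All Time

By uniqueness, the solution is static in a region $u\le-u_1$. Every complete slice enters this region. Indeed, along outgoing rays

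$$\frac{d}{dv}\ln|R_{,u}|=\kappa\left(\frac m{R^2}-\tau\right), \tag{5.6}$$

while $dR/dv\ge\kappa/4$ for $R\ge R_1$. So $|R_{,u}|$ is bounded for $R\ge R_1$ on compact ranges of $u$. Along the slice $du/dx=-a/(2|R_{,u}|)$, and hence $u\to-\infty$.

In the static region, the Killing time $T$ along a maximal slice obeys $R^2|g_{TT}|\,T'=\text{constant}$. It therefore has a limit $T_\infty$. The complete slices form an open set of parameters $(v_B,a_B)$, on which $T_\infty$ is smooth apart from the corner of $\mathcal B$. Near $\Sigma_0$ we use here the local solution to its past as well.

The normal velocity of any family of these slices solves Eq. (2.7) and tends to the variation of $T_\infty$ at infinity. Varying $a_B$ alone gives a solution that vanishes on the boundary with nonzero slope. By Eq. (2.7) its magnitude increases outward, so $\partial T_\infty/\partial a_B\ne0$.

We may thus set $T_\infty=t$, with $t=0$ on $\Sigma_0$, and solve locally for $a_B(v_B,t)$. The conditions (3.3) reduce to the ordinary differential equation

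$$\dot v_B=\frac{(1+w)\,\alpha_B}{\kappa_Ba_B}. \tag{5.7}$$

It has a unique local solution, which we restart when $w$ switches. The lapse is positive by the maximum principle, and Eq. (2.10) fixes the normalization of $r$. This gives a solution of the scheme.

Conversely, any solution of the scheme is a Cauchy development of the data. It coincides with part of $\mathcal D$, and its slices solve Eq. (5.7). This proves uniqueness.

At a fixed radius $R\ge R_1$, the lag obeys

$$\dot L(R)=\frac{\alpha}{\kappa\Gamma}\bigg|_R-\dot v_B. \tag{5.8}$$

We use this to bound $Q_B$. Choose $R_2\ge\max(2R_1,12)$ with $R_2^2\ge4Q_B(0)$. Two observations relate $Q_B$ to $L(R_2)$.

First, suppose that $Q_B\le R_2^2/4$. Then $a\le2$ for $R\ge R_2/2$, so $dv/dR\ge2/5$ there and $L(R_2)\ge R_2/5$. In particular, this holds at $t=0$.

Second, suppose that $L(R_2)\ge R_2/6$. Either $L(R_1)\ge1$ and Eq. (5.4) applies, or Eqs. (5.3) and (5.5) give

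$$\frac{R_2}{12}\le L(R_2)-L(R_1)\le\frac{2eK^2R_2^5}{Q_B^2}.$$

In both cases $Q_B\le9KR_2^2$.

At any time when $L(R_2)=R_2/6$, we therefore have $R_2^2/4<Q_B\le9KR_2^2$. By Eq. (5.2), $\Gamma\le1+18K$ for $R\ge R_2/2$, so $\ln(r/r_B)\ge(\ln2)/(1+18K)$ at $R_2$. Eq. (2.11) then bounds the first term in Eq. (5.8) below by a positive constant independent of $R_2$. On the other hand,

$$\dot v_B\le\frac{64\,\alpha_B}{R_2^2\,\inf\kappa}.$$

If $R_2$ is large enough, $\dot L(R_2)>0$ at such a time. Hence $L(R_2)$ never falls to $R_2/6$, and

$$Q_B\le9KR_2^2 \tag{5.9}$$

throughout the evolution.

We also have $a_B\ge\sqrt2\,|F_B|$, which is bounded away from zero. Thus $v_B$ and $v(R_1)$ grow at most linearly in $t$. On a finite time interval, the portions $R\le R_1$ of the slices lie in a compact part of $\mathcal D$. By Eqs. (4.13), (5.2), and (5.3), $a$ lies between positive constants on them. Any limiting geodesic therefore reaches $R_1$, and the bounds for $R\ge R_1$ show that it is complete.

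So $(v_B,a_B)$ stays in a compact subset of the open set of complete slices, and the solution continues for all $t$. By Eqs. (5.7) and (5.9), $v_B\to\infty$. Since $\alpha>0$, the slices sweep each ingoing ray monotonically from $\Sigma_0$ to $\mathcal B$, and so they foliate $\mathcal D$. An outgoing ray can leave $\mathcal D$ only through a trapped sphere, after which it cannot reach infinity. This proves the first part of Theorem 1.

### C. Absence of Slice Stretching

By Eqs. (5.2) and (5.9), $\Gamma$ and $U$ are uniformly bounded. Eq. (2.10) gives $\ln A=O(1/R)$ for $R\ge R_1$, so $r_B$ is bounded above. The lapse is subharmonic, and we bound it above for $R\ge R_1$ by 1 plus a multiple of the harmonic function $\int_R^\infty dR/(R^2\Gamma)$. Together with Eqs. (2.11) and (4.3), this yields

$$\alpha=1+O(1/R),\qquad \frac{\alpha}{\kappa\Gamma}\le1+O(1/R), \tag{5.10}$$

uniformly in $t$.

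We now have a simple criterion:

*If, for some $\epsilon>0$, $\dot v_B\ge1+\epsilon$ whenever $t$ and $L(R_1)$ are both sufficiently large, then $L(R_1)$ is bounded.*

To prove it, choose $R_3$ so that $\alpha/(\kappa\Gamma)<1+\epsilon$ there. By Eq. (5.3), $0\le L(R_3)-L(R_1)\le4eR_3$. Eq. (5.8) then shows that at late times $L(R_3)$ decreases whenever it is large.

Take $\alpha_*=K_*$. If $\alpha_B\ge\alpha_*$, $v_B\ge v_*$, and $L(R_1)\ge1$, then Eqs. (5.4) and (5.7) give $\dot v_B\ge2$. The criterion applies.

It remains to show that a bound on $L(R_1)$ implies the bounds (3.5). The proper length of the portion $R\le R_1$ is $\int\kappa a\,dv$, which is bounded. Since $(\ln r)'=1/R$, both $r_B$ and $A=R/r$ lie between positive constants. Eq. (2.11) gives the same conclusion for $\alpha$. The formulas

$$A_{,r}=\frac{A(\Gamma-1)}r,\qquad \beta=-3r\int_x^\infty\frac{\alpha U}{R^2}\,dx,\qquad \beta_{,r}=\frac\beta r+\frac{3\alpha U}R \tag{5.11}$$

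bound three more of the quantities.

Finally, the constraints give

$$0\le6U^2+R^2\,{\rm Ric}(n,n)\le2(1-\Gamma^2)-4R\Gamma'.$$

On a unit interval of $x$, the radius changes by a bounded factor, and Eq. (2.7) shows that $R^2\alpha'$ changes by $O(R^2)$. By the mean value theorem, $\alpha'$ is bounded at some point of each such interval. It is therefore bounded everywhere. This completes the proof of Theorem 1.

### D. The Final State

Under the hypothesis of Theorem 2, $f=0$ and hence $\tau=0$ in $\mathcal D$ for large $v$. The decay of a scalar field outside the horizon is known[11]. We derive the form we need, which extends down to $\mathcal B$.

Fix any $R_o\ge R_1$. In Eq. (4.5) take $N=4$, but now with $\nu=1$. Since $\tau=0$, Eq. (4.7) gives

$$S\le y\left[F-2F_+-\frac12+\frac{G_{,F}F^2}2+\frac1{2G_{,F}}\right]\le-\frac y4.$$

The argument leading to Eq. (4.11) shows that $\iint y\,dR\,dv<\infty$ on $R\le R_o$. The last of Eqs. (2.15) then gives the same conclusion for $z$, and hence for $|F_{,v}|$.

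Multiply Eq. (2.16) by a cutoff $\zeta(R)\ge0$ that equals 1 for $R\le R_o$. The function $\int\zeta y\,dR$ is integrable in $v$, and its derivative is bounded above by an integrable function. It therefore tends to zero. Integrating the same identity outside a slice shows that $\int\sigma\to0$ on the portion $R\le R_o$ of the slices.

Now $\int_1^2F\,dR$ converges, and $m_{,R}=RFy/2$. Thus $m$ tends to a constant $M_f$, which lies in $[1,M]$ by Eqs. (4.1) and (4.3). Since $R_o$ is arbitrary, Eqs. (4.3) and (4.12) also give $\kappa\to1$ and $\chi\to0$. These limits are uniform on bounded ranges of $R$.

Put $C(t)=-U_B>0$, and take any sequence $t\to\infty$ along which $C(t)$ converges. Gronwall's inequality applied to Eqs. (5.3) shows that the slices converge to the corresponding member of the family (3.1), on bounded ranges of $v-v_B$ and $R$.

Let $C_c=3\sqrt3M_f^2/4$. If $C>C_c$, the limiting slice reaches $R_1$ with finite lag. If $C<C_c$, it turns back and crosses $R=1$, which is impossible. If $C=C_c$, it approaches $R=3M_f/2$ and has infinite length.

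Consequently, $t\to\infty$ and $L(R_1)\to\infty$ together force $C\to C_c$. In that case $\Gamma_B\to\alpha_c$ and

$$\dot v_B=\frac{\alpha_B}{\kappa_B\Gamma_B}\to\frac{\alpha_B}{\alpha_c}. \tag{5.12}$$

For $\alpha_B>\alpha_c$, the criterion of subsection C now bounds $L(R_1)$, and with it the quantities (3.5). For any $\alpha_B$, an unbounded lag implies an unbounded proper length, and hence an unbounded $A_B$.

Suppose, finally, that $L(R_1)$ is bounded. The limit points of $C(t)$ then lie in a compact subset of $(C_c,\infty)$. Since the slices approach vacuum solutions of Eqs. (2.6), $\int\rho\,dx\to0$ on bounded ranges of $R$. By Eqs. (2.7) and (5.10), the lapse approaches the vacuum solution with boundary values $\alpha_B$ and 1. Hence

$$L(R_1)=\Lambda(C)+o(1),\qquad \dot L(R_1)=\Psi(C)+o(1), \tag{5.13}$$

where the continuous functions

$$\Lambda(C)=\int_1^{R_1}\frac{dR}{\Gamma\,(\Gamma+C/R^2)},\qquad \Psi(C)=\left[\frac\alpha\Gamma\right]_{R=1}^{R=R_1}$$

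are evaluated on the slice (3.1). The function $\Lambda$ is strictly decreasing.

In vacuum, $\Gamma$ itself solves Eq. (2.7), so $R^2\Gamma^2(\alpha/\Gamma)'$ is constant. Thus $\alpha/\Gamma$ passes monotonically from $\alpha_B/\Gamma_B$ to 1, and $\Psi$ has the sign of $\Gamma_B-\alpha_B$.

If $\alpha_B\le\alpha_c$, then $\Psi$ has a positive minimum on the set of limit points. This contradicts the boundedness of $L(R_1)$, so the lag and $A$ are unbounded.

If $\alpha_B>\alpha_c$, then Eq. (5.13) reads $\dot L=\Psi(\Lambda^{-1}(L))+o(1)$. The function $\Psi\circ\Lambda^{-1}$ has a single zero, is positive below it, and is negative above it. Therefore $L$ converges to that zero, at which $\Gamma_B=\alpha_B$ and $\alpha=\Gamma$. The convergence of $A$ and $\beta$ follows from Eqs. (2.10) and (5.11), whose integrals have uniformly small tails. This gives Eq. (3.7) and proves Theorem 2.

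## CONCLUSION

A boundary held deep in the trapped region, with a sufficiently large constant lapse, prevents both the collapse of the lapse and the stretching of maximal slices for all time. This holds however much the hole accretes, and whether or not the matter outside it ever settles down. The outflow property of the boundary follows from the equations and need not be monitored.

The general constant $\alpha_*$ that our proof produces is very large, and we have identified the sharp value only when the particles eventually leave the domain. We have not analyzed a discretization or an outer boundary at finite radius. Spherical symmetry is essential to our proof of the redshift bound.

## APPENDIX. EXISTENCE OF THE SPACETIME

Here we prove that the solution exists on all of $\mathcal D$. For collisionless matter without a scalar field, the corresponding extension theorem is due to Dafermos and Rendall[12].

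Write $ds^2=-e^{2h}du\,dv+R^2d\Omega^2$, with partial derivatives now taken in $(u,v)$. Then $e^{2h}=-2\kappa R_{,u}$ and $R_{,v}=\kappa F/2$. Label a particle by its conserved squared angular momentum $j$ and its rapidity $\eta$, where $dv/du=e^{2\eta}$. Define

$$\vartheta=h+\tfrac12\ln(\mu^2+j/R^2),\qquad \langle X\rangle=\pi\int Xf\,d\eta\,dj.$$

The evolution equations are

$$f_{,u}+e^{2\eta}f_{,v}+\left(\vartheta_{,u}-e^{2\eta}\vartheta_{,v}\right)f_{,\eta}=0, \tag{A1}$$

$$(R^2)_{,uv}=e^{2h}\left(2\pi\langle\mu^2+j/R^2\rangle-\tfrac12\right), \tag{A2}$$

$$R\chi_{,uv}+R_{,u}\chi_{,v}+R_{,v}\chi_{,u}=-\frac{e^{2h}}{4R}\langle\mu\mu_{,\chi}\rangle, \tag{A3}$$

$$h_{,uv}=\frac{e^{2h}+4R_{,u}R_{,v}}{4R^2}-4\pi\chi_{,u}\chi_{,v}-\frac{\pi e^{2h}}{R^2}\langle\mu^2+2j/R^2\rangle. \tag{A4}$$

The two Raychaudhuri equations are constraints, and the Bianchi identities propagate them.

Let $Y=(R,\chi,h)$. If $Y\in C^2$, Eq. (A1) gives $f\in C^1$. The one-dimensional wave equations with $C^1$ sources then return $Y\in C^2$. The usual iteration thus loses no derivatives and gives a unique local solution. Its time of existence depends only on these norms, the support of $f$, and a lower bound for $R$. Higher derivatives obey linear equations, so smoothness persists.

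Suppose that the solution exists on $\mathcal D\cap\{v<V\}$, with $V$ finite. By Section IV.B, the quantities $R$, $1/R$, $1/\kappa$, $F$, and $\int y\,dR$ are bounded there. Hence so are $\chi$ and $R_{,v}$.

The last of Eqs. (2.15) bounds $\iint\kappa z\,dR\,dv$. Integrating Eq. (2.16) between an outgoing ray and $\Sigma_0$ then bounds $\int\kappa\tau\,dv$, uniformly over such rays. By Eq. (5.6), $\ln|R_{,u}|$ and $h$ are bounded. Along the same rays $dm/dv=\kappa R(z+F\tau/2)$, which bounds $\int\kappa z\,dv$ and therefore $\int\chi_{,v}^2\,dv$.

Let $Z(\xi)$ be the sum of the suprema, over $u+v\le\xi$, of $|\partial\chi|$, of $|\partial h|$, and of $|\eta|$ on the support of $f$. Since $f$ and $j$ are bounded, all the moments in Eqs. (A2)–(A4) are $O(1+Z)$. Integrating Eq. (A3) along null lines gives

$$|\partial\chi|\le\text{constant}\times\left(1+\int_0^\xi Z\,d\xi\right).$$

Eq. (A4) gives the same bound for $|\partial h|$, because $\int|\chi_{,v}|\,dv$ and $\int|\chi_{,u}|\,du$ are already bounded. The characteristics of Eq. (A1) satisfy $|d\eta/d(u+v)|\le|\vartheta_{,u}|+|\vartheta_{,v}|$, which gives it for $|\eta|$. Gronwall's inequality bounds $Z$, and thus also $Y_{,uv}$.

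For the remaining second derivatives we use the device of Glassey and Strauss[19]. Differentiating Eqs. (A2)–(A4) gives

$$(Y_{,uu})_{,v}=O(1+|Y_{,uu}|)+\int X(Y,j)\,f_{,u}\,d\eta\,dj$$

for a smooth function $X$. By Eq. (A1) and an integration by parts in $\eta$, the integral equals

$$-\partial_v\int Xe^{2\eta}f\,d\eta\,dj+O(1).$$

Integration in $v$ and Gronwall's inequality bound $Y_{,uu}$. The same argument bounds $Y_{,vv}$, and Eq. (A1) then bounds $f$ in $C^1$.

If some limit point of the region on $v=V$ lay outside the maximal solution, there would be one with least $u$. The bounds hold throughout its past, so the local solution started just before it would cover it. This is a contradiction. The solution therefore extends to a neighborhood of the whole segment $v=V$. Since $R_{,u}<0$, the curve $\mathcal B$ continues beyond $V$. Hence the solution exists on all of $\mathcal D$.
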